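# A numerical proof of boundedness for generalized log canonical surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Filipazzi's theorems that volumes of generalized log canonical surfaces satisfy the descending chain condition, and that generalized semi-log canonical models of fixed volume are bounded. The main tools are the Hodge index theorem and Higman's lemma. Alexeev's theorems for ordinary pairs are not assumed, and are reproved as a special case.

## 1. Introduction

Fix a positive integer $r$ and a set $\Lambda\subset[0,1]$ satisfying the descending chain condition (DCC). We prove both main theorems of [Fi].

**Theorem A.** *The numbers $\operatorname{vol}(K_X+B+M)$, where $(X,B)$ is a projective log canonical (lc) surface with coefficients in $\Lambda$ and $rM$ is nef and Cartier, form a DCC set.*

**Theorem B.** *Suppose $\Lambda\subset\mathbb Q$, and fix $w>0$. There is a positive integer $N=N(\Lambda,r,w)$ with the following property. Let $(X,B+M)$ be a complex projective generalized semi-log canonical surface such that $B$ has coefficients in $\Lambda$, $rM$ is Cartier, and $K_X+B+M$ is $\mathbb Q$-Cartier and ample with $(K_X+B+M)^2=w$. Then $N(K_X+B+M)$ is very ample. Moreover $NB$ is integral, so the coefficients of $B$ lie in a fixed finite set.*

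### Previous proofs

For $M=0$ these theorems are due to Alexeev [Al]; see also Alexeev–Mori [AM]. Hacon and Kovács [HK] simplified that case, using effective Matsusaka theorems, volume bounds for log del Pezzo surfaces, and ultraproducts. Hacon, McKernan and Xu proved it in all dimensions [HMX1–3].

Filipazzi [Fi] proved Theorems A and B over $\mathbb C$. His proof uses the effective birationality and uniform bigness theorems of Birkar–Zhang [BZ] to put birational models in a family. It then extends $M$ over that family, and applies invariance of log plurigenera and the b-divisor arguments of Hacon–McKernan–Xu. Birkar [Bi] extended the DCC theorem, and boundedness in the generalized klt case, to all dimensions. He uses [BZ] and boundedness of crepant models.

### What is new

The contribution is the proof, which uses none of the results just listed. It constructs no families, and it needs no ACC theorem and no prior lower bound for the volume. It has two steps.

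1. One Hodge index inequality (Lemma 1) shows that surfaces of bounded volume have smooth models with only finitely many intersection matrices.
2. Over each node of the boundary of such a model, log discrepancies form a concave function. Higman's lemma makes these functions comparable along a subsequence.

This gives the DCC and the bound on denominators at once (Theorem C).

For Theorem A we use only Higman's lemma and classical surface theory: resolution, Zariski decomposition, the Hodge index theorem, Noether's formula, and the cone theorem for smooth surfaces. Consequently **Theorem A holds with the ground field ranging over all algebraically closed fields**. For $M=0$ this uniformity is known [Al, HK].

For Theorem B we also use standard local facts about surface singularities. As in [Fi], Fujino's freeness theorem then turns a bounded Cartier index into very ampleness. These inputs are stated in §5.

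Several ideas are borrowed. Rescaling by the volume before knowing a lower bound goes back to Tsuji (see [HMX1]). The reduction to blow-ups of nodes is in the spirit of [Al, HMX1]. Counting blow-ups by the drop of $M^2$ is from [Fi]. Lemma 5 is a variant of Maclagan's theorem on monomial ideals [Ma, AP], which was applied to log discrepancies in [MN].

## 2. Triples

We may assume $0,1\in\Lambda$. Curves are irreducible and reduced, and divisors have real coefficients. We use the following standard facts.

**(D)** Every sequence in a DCC set has a nondecreasing subsequence. The finite sums of elements of a DCC subset of $\mathbb R_{\ge0}$ form a DCC set.

**(H)** *Hodge index theorem.* On a smooth projective surface, if $L$ is nef and $L^2\ge1$, then $x^2\le(x\cdot L)^2$ for every class $x$. If $P$ is nef and big, $G\ne0$ is effective and $P\cdot G=0$, then $G^2<0$.

**(N)** *Negativity lemma* [KM, 3.39]. Let $f:X\to W$ be a birational morphism of smooth projective surfaces, and let $Q$ be nef on $X$. Then $Q_W=f_*Q$ is nef and $Q_W^2\ge Q^2$. The divisor $f^*Q_W-Q$ is effective and exceptional, and its support is a union of fibres of $f$.

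We call the images of these fibres the *base points* of $Q$ on $W$. If there are none, $Q$ *descends* to $W$. Over each base point there is a curve on which $Q$ is positive. If $\sigma:W'\to W$ blows up a base point, with exceptional curve $E$, then $f$ factors through $\sigma$ and $Q_{W'}=\sigma^*Q_W-\mu E$ with $\mu>0$.

**Definition.** A *triple* $(X,\Delta,M)$ consists of a smooth projective surface and two divisors such that:

- $(X,\Delta)$ is sub-lc: $\Delta$ need not be effective, but all log discrepancies are nonnegative;
- $rM$ is nef and integral;
- $P=K_X+\Delta+M$ is nef and big;
- $(*)$ every curve $C$ with $P\cdot C>0$ has $\operatorname{coeff}_C\Delta\in\Lambda$.

Its *volume* is $P^2$. Its *index* is the least positive integer $n$ with $n\Delta$ integral, or $\infty$ if there is none. We write
$$a_C=1-\operatorname{coeff}_C\Delta\ \ge0,$$
and call $C$ *$P$-trivial* if $P\cdot C=0$.

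Pulling back $K_X+\Delta$ and $M$ to a blow-up of $X$ gives a triple with the same volume and index. We make such replacements freely. A *model* is a smooth projective surface $W$ with a birational map $X\dashrightarrow W$, which we may therefore assume is a morphism. A subscript $W$ denotes pushforward.

Sections 3 and 4 prove the following statement.

**Theorem C.** *Every infinite sequence of triples with bounded volumes $v_i$ has an infinite subsequence such that, for all $i<j$, we have $v_i\le v_j$, with equality only if the two triples have the same index.*

In particular, the volumes of triples form a DCC set, and triples of a given volume have only finitely many indices.

## 3. Finitely many intersection matrices

Fix $V>0$ and a triple of volume $v\le V$. In this section, "bounded" means bounded in terms of $\Lambda,r,V$. Put
$$L=P/\sqrt v,\qquad\text{so that } L^2=1.$$

Contract $P$-trivial $(-1)$-curves until none remain, and call the resulting model $S$. Then $P$ descends to $S$, and $(*)$ holds on $S$. In Lemmas 1 and 2 we work on $S$ and omit the subscript.

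**Lemma 1.** *On $S$ the divisor $\Delta$ is effective. If $H$ is nef and $E_1,\dots,E_n$ are distinct $P$-trivial curves with $H\cdot E_k\ge1$, then*
$$\sum_k a_{E_k}\,H\cdot E_k\le 2(H\cdot L)^2 .$$

*Proof.* Write $\Delta=\Delta^+-\Delta^-$ with $\Delta^\pm$ effective and without common components. By $(*)$, $P\cdot\Delta^-=0$. If $\Delta^-\ne0$, then (H) gives
$$K\cdot\Delta^-=(P-M-\Delta^++\Delta^-)\cdot\Delta^-\le(\Delta^-)^2<0.$$
So some $P$-trivial curve $E$ has $K\cdot E<0$. Since $E^2<0$, it is a $(-1)$-curve, a contradiction. Hence $\Delta\ge0$.

For a $P$-trivial curve $E$, adjunction now gives
$$0=P\cdot E\ge (K+E)\cdot E-a_EE^2\ge-2-a_EE^2 .$$
Thus $Z=\sum a_{E_k}E_k$ satisfies
$$Z^2\ge\sum a_{E_k}^2E_k^2\ge-2\sum a_{E_k}\ge-2H\cdot Z.$$
Since $Z\cdot L=0$, (H) yields $2H\cdot Z\le(2H+Z)^2\le4(H\cdot L)^2$. ∎

**Lemma 2.** *There is $\varepsilon=\varepsilon(\Lambda,r,V)\in(0,1]$ such that $L_W\cdot C\ge\varepsilon$ for every birational morphism $\pi:S\to W$ to a smooth surface and every curve $C\subset W$ with $C^2\ge0$.*

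*Proof.* The divisor $F=\pi^*C$ is nef and integral. Put $t=L\cdot F=L_W\cdot C$. By (H), $t>0$, and $t\ge1$ if $C^2>0$. So assume $C^2=0$.

Let $Z=\sum a_EE$, summed over the $P$-trivial components $E$ of $\Delta$ with $F\cdot E>0$. Adding $Z$ to $\Delta$ raises their coefficients to $1$. So every component of $\Delta+Z$ on which $F$ is positive has coefficient in $\Lambda$. Therefore
$$2+(P+Z)\cdot F=2p_a(C)+M\cdot F+(\Delta+Z)\cdot F$$
is a finite sum of elements of $\Lambda\cup\{1/r\}$. It exceeds $2$, so by (D) it is at least $2+\eta$ for some $\eta=\eta(\Lambda,r)>0$. Lemma 1 gives
$$\eta\le P\cdot F+Z\cdot F\le\sqrt V\,t+2t^2,$$
which bounds $t$ from below. ∎

A *marked model* $(W,\Sigma)$ is a model with a reduced divisor $\Sigma=C_1+\dots+C_n$ containing $\operatorname{Supp}\Delta_W$. Its *type* is the intersection matrix of
$$K_W,\ M_W,\ C_1,\dots,C_n .$$
The entries lie in $r^{-2}\mathbb Z$. A marked model is *good* if $\Sigma$ has simple normal crossings and $M$ descends to $W$. When we blow up a point, we mark the new surface by the strict transform of $\Sigma$ plus the exceptional curve.

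**Proposition 3.** *There is a finite set of types such that every triple of volume at most $V$ has a good marked model of one of these types.*

*Proof.* **Step 1: a model with a bounded nef and big divisor.** Put $c=\max(3/\varepsilon,\sqrt V)$, and let $t\ge c$. Starting from $S$, contract $(-1)$-curves on which the pushforward of $K_S+tL$ is negative, for as long as possible. We obtain $\pi:S\to W$ such that $K_S+tL-\pi^*(K_W+tL_W)$ is effective.

The divisor $K_W+tL_W$ is nef. Otherwise, since $L_W$ is nef, the cone theorem [KM, 1.24] gives a curve $C$ with
$$-3\le K_W\cdot C<0,\qquad (K_W+tL_W)\cdot C<0.$$
If $C^2<0$, it is a $(-1)$-curve that we could contract. If $C^2\ge0$, Lemma 2 gives $tL_W\cdot C\ge3$. Both cases are impossible.

Taking $t=c$ shows that $K_S+cL$ is nonnegative on nef divisors. From now on let $W$ be the model obtained for $t=2c$, and put $A=K_W+2cL_W$. As $\Delta_S\ge0$, we have $K_S\cdot L\le P\cdot L\le c$. Hence
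$$A\cdot L_W\le(K_S+2cL)\cdot L\le3c,\qquad A\cdot L_W-cL_W^2=(K_S+cL)\cdot\pi^*L_W\ge0 .$$
It follows that $1\le L_W^2\le3$.

Set $H=A+2cL_W$. It is nef, and using (H) we get
$$H\cdot L_W\le9c,\qquad 1\le H^2\le81c^2. \tag{1}$$
Both $H+K_W=2A$ and $H-K_W=4cL_W$ are nef. So
$$|K_W\cdot H|\le H^2,\qquad |K_W^2|\le H^2,\qquad |K_W\cdot C|\le H\cdot C\ \text{ for every curve } C. \tag{2}$$
Call $H\cdot C$ the *degree* of $C$, and call $C$ *negative* if $C^2<0$. By Lemma 2, every curve of degree less than $1$ is negative.

**Step 2: few curves have small degree.** By the Hodge index theorem,
$$\|x\|^2=\frac{2(H\cdot x)^2}{H^2}-x^2$$
defines a Euclidean norm on $N^1(W)_{\mathbb R}$, and $|x\cdot y|\le\|x\|\,\|y\|$. If a curve $C$ has degree at most $d$, adjunction and (2) give $-C^2\le d+2$. Thus
$$\|C\|^2\le2d^2+d+2. \tag{3}$$
Distinct negative curves satisfy $\|C-C'\|^2\ge-(C-C')^2\ge2$. By packing balls, the number of negative curves of degree at most $d$ is finite, and is bounded in terms of $d$ and the Picard number $\rho(W)$.

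To bound $\rho(W)$ we first bound $p_g=h^0(K_W)$. Put $h=\lceil81c^2\rceil$, so that $H\cdot K_W\le h$. Suppose $p_g\ge2$, and choose a point lying on no negative curve of degree at most $h$. Some member of $|K_W|$ has a component $C$ through this point. Then $H\cdot C\le h$, so $C^2\ge0$, and so $H\cdot C\ge1$.

It follows that $K_W-(h+1)C$ has negative degree, and hence no sections. For $0\le k\le h$, the restriction of $K_W-kC$ to $C$ has degree at most $h$ by (2), so it has at most $h+1$ independent sections. The restriction sequences give $p_g\le(h+1)^2$.

Noether's formula and the inequality $b_1\le2h^1(\mathcal O_W)$ now give
$$\rho(W)\le b_2=12\chi(\mathcal O_W)-K_W^2-2+2b_1\le10+12p_g-K_W^2 .$$
So $\rho(W)$ is bounded, and therefore so is the number of curves of degree less than $1$.

**Step 3: the type of $(W,\operatorname{Supp}\Delta_W)$.** By (1) and (2),
$$H\cdot\Delta_W+H\cdot M_W=\sqrt v\,H\cdot L_W-H\cdot K_W\le90c^2,$$
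and both terms on the left are nonnegative.

Let $\lambda=\min(\Lambda\setminus\{0\})$, and let $\Gamma$ be the sum of the components of $\Delta_W$ of degree at least $1$. Each of these either has coefficient at least $\lambda$, or has $P$-trivial strict transform on $S$. Apply Lemma 1 to the $P$-trivial ones, with the nef divisor $\pi^*H$. Since $\operatorname{coeff}_C\Delta+a_C=1$, we obtain
$$\lambda\,H\cdot\Gamma\le H\cdot\Delta_W+2(H\cdot L_W)^2\le252c^2 .$$
Together with Step 2, this bounds the number and the degrees of all components of $\Delta_W$.

Their norms are bounded by (3). The norm of $K_W$ is bounded by (1) and (2). The norm of $M_W$ is bounded because $H\cdot M_W$ is bounded and $M_W^2\ge0$. So all entries of the intersection matrix are bounded, and $(W,\operatorname{Supp}\Delta_W)$ has one of finitely many types.

**Step 4: making the model good.** One blow-up turns a given type into one of finitely many types. Indeed, the new type is determined by the multiplicities $m_k$ of the $C_k$ at the point, and by the number $\mu\in\frac1r\mathbb Z$ with $M_{W'}=\sigma^*M_W-\mu E$. These satisfy $m_k(m_k-1)\le2p_a(C_k)$ and $\mu^2\le M_W^2$, and the type determines $p_a(C_k)$.

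It remains to reach a good model by a bounded number of blow-ups. We do this in three stages. The length of each stage is bounded by the type at its start.

1. Blow up base points of $M$ until there are none. Each blow-up lowers the nonnegative integer $r^2M_W^2$.
2. Blow up singular points of the individual components of $\Sigma$ until all are smooth. Each blow-up lowers $\sum p_a(C_k)$.
3. Take the components present after stage 2, and blow up intersection points of their strict transforms until these are disjoint. Each blow-up lowers the sum of their pairwise intersection numbers.

Under any sequence of point blow-ups, the strict transform of a smooth curve and the exceptional curves together have simple normal crossings. So the final marked model is good. ∎

## 4. Comparing triples

A *node* of a good marked model is a singular point of $\Sigma$. Blowing up a node gives a good marked model. Its type is determined by the old type and the two components through the node.

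**Lemma 4.** *On a good marked model $(W,\Sigma)$, every base point of $P$ is a node.*

*Proof.* For $f:X\to W$, write $K_X+\Delta^*=f^*(K_W+\Delta_W)$. Since $M$ descends, $f^*P_W-P=\Delta^*-\Delta$. Over a base point $p$, choose a curve $E$ with $P\cdot E>0$. By (N) and $(*)$,
$$\operatorname{coeff}_E\Delta^*>\operatorname{coeff}_E\Delta\ge0 .$$
If $p$ is not a node, then $\Sigma$ is smooth or empty near $p$, so $(W,\Sigma)$ is canonical there. As $\Delta_W\le\Sigma$, this gives $\operatorname{coeff}_E\Delta^*\le0$, a contradiction. ∎

Blow up base points of $P$ repeatedly. The process stops, because $X$ dominates all the resulting surfaces. By Lemma 4, we obtain a good marked model $(Y,\Sigma_Y)$ on which $P$ descends, using only blow-ups of nodes. Then $(Y,\Delta_Y,M_Y)$ is a triple with the original volume and index, and we work with it from now on.

### The concave function at a node

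Let $p$ be a node of $W$, and order its two branches. On $Y$ we have a chain $E_0,E_1,\dots,E_{m+1}$, where $E_0$ and $E_{m+1}$ are the strict transforms of the branches and the other curves lie over $p$.

Assign the vectors $(1,0)$ and $(0,1)$ to the two branches. Whenever a node is blown up, assign to the new curve the sum of the vectors of its two neighbours. The vectors $u_k=u(E_k)$ subdivide the quadrant $\mathbb R_{\ge0}^2$ into cones. By induction on the blow-ups,
$$u_{k-1}+u_{k+1}=e_ku_k,\qquad e_k=-E_k^2\qquad(1\le k\le m). \tag{4}$$
Write $a_k=a_{E_k}$. For $1\le k\le m$ we have $(K_Y+\Sigma_Y+M_Y)\cdot E_k=0$, so
$$0\le P\cdot E_k=e_ka_k-a_{k-1}-a_{k+1}. \tag{5}$$

Let $\alpha$ be the function on the quadrant that is linear on each cone and has $\alpha(u_k)=a_k$. By (4) and (5), it is concave. It is also positively homogeneous and nonnegative. Hence
$$\alpha(u+u')\ge\alpha(u)+\alpha(u')\ge\alpha(u)\qquad(u,u'\in\mathbb R^2_{\ge0}). \tag{6}$$

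If $1\le k\le m$ and $P\cdot E_k>0$, then $a_k>0$ by (5), and $1-a_k\in\Lambda$ by $(*)$. So the finite set
$$T_p=\{u_k/a_k:\ 1\le k\le m,\ P\cdot E_k>0\}$$
lies in $\Theta^2$, where
$$\Theta=\Big\{\frac n{1-b}:\ n\in\mathbb Z_{>0},\ b\in\Lambda\setminus\{1\}\Big\}.$$
The set $\Theta$ satisfies the DCC: along a decreasing sequence $n$ is bounded, and $n/(1-b)$ increases with $b$.

Note that $\alpha=1$ on $T_p$. Further blow-ups of nodes of $Y$ do not change $T_p$, since the new curves are $P$-trivial.

**Lemma 5.** *Every infinite sequence of finite sets $T_i\subset\Theta^2$ has an infinite subsequence in which $T_j\subset T_i+\mathbb R^2_{\ge0}$ for all $i<j$.*

*Proof.* We use Higman's lemma [Hi] in the following form. Suppose every infinite sequence in a partially ordered set has an infinite nondecreasing subsequence. Then every infinite sequence of finite subsets $F_i$ has an infinite subsequence in which, for $i<j$, each element of $F_i$ is at most some element of $F_j$.

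The complement of $T_i+\mathbb R^2_{\ge0}$ in $\mathbb R^2$ is
$$\bigcap_{(s,t)\in T_i}\big(\{x<s\}\cup\{y<t\}\big).$$
This is a finite union of quadrants $\{x<s,\ y<t\}$ with $s,t\in\Theta\cup\{\infty\}$. By (D), these quadrants, ordered by inclusion, satisfy the hypothesis of Higman's lemma. So the complements increase along a subsequence. ∎

### Proof of Theorem C

By Proposition 3, we may assume that the triples have good marked models $(W_i,\Sigma_i)$ of a single type. This identifies their components $C_k$. The number of nodes on $C_k\cap C_l$ is $C_k\cdot C_l$, so we can also identify their nodes, with ordered branches. Construct $Y_i\to W_i$ and the sets $T_{i,p}$ as above.

Let $b_{ik}$ be the coefficient in $\Delta_i$ of the strict transform of $C_k$ if $P_i$ is positive on that curve, and let $b_{ik}=1$ otherwise. Then $b_{ik}\in\Lambda$. By (D) and Lemma 5, after passing to a subsequence,
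$$b_{ik}\le b_{jk},\qquad T_{j,p}\subset T_{i,p}+\mathbb R^2_{\ge0}\qquad\text{for all } i<j \text{ and all } k,p. \tag{7}$$

Fix $i<j$. Blowing up a node creates two nodes, so the blow-ups over each $p$ are recorded by a finite subtree of the rooted binary tree. By taking unions of subtrees, we may assume that $Y_i$ and $Y_j$ arise from corresponding sequences of blow-ups. They then have the same type.

We identify the symbols $K$, $M$ and the marked curves on the two surfaces. Any intersection number of linear combinations of these symbols, such as $P_i$ and $P_j$, can be computed on either surface.

*Claim. If $E$ is a marked curve with $P_j\cdot E>0$, then $\operatorname{coeff}_E\Delta_i\le\operatorname{coeff}_E\Delta_j$.*

If $E$ is the strict transform of $C_k$, then
$$\operatorname{coeff}_E\Delta_i\le b_{ik}\le b_{jk}=\operatorname{coeff}_E\Delta_j.$$
Otherwise $E$ lies over a node $p$. Let $u=u(E)$, and let $\alpha_i,\alpha_j$ be the two functions at $p$. The point $u/\alpha_j(u)$ lies in $T_{j,p}$, hence in $T_{i,p}+\mathbb R_{\ge0}^2$ by (7). By (6), $\alpha_i\ge1$ at this point. Thus $\alpha_i(u)\ge\alpha_j(u)$, which proves the claim.

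Now write $P_j-P_i=\Delta_j-\Delta_i=G^+-G^-$, with $G^\pm$ effective and without common components. The claim gives $P_j\cdot G^-=0$. Since $P_i$ is nonnegative on marked curves,
$$0\ge(P_j-P_i)\cdot G^-\ge-(G^-)^2 .$$
By (H) on $Y_j$, we get $G^-=0$. Therefore
$$v_j-v_i=(P_i+P_j)\cdot G^+\ge0 .$$
If equality holds, then $P_i\cdot G^+=P_j\cdot G^+=0$. So $(G^+)^2=0$, and $G^+=0$ by (H). In that case $\Delta_i$ and $\Delta_j$ have the same coefficients, and the two indices agree. ∎

### Proof of Theorem A

We may assume that $K_X+B+M$ is big. Let $g:Y\to X$ be a log resolution, and let $B_Y$ be the strict transform of $B$ plus the reduced exceptional divisor. Since $(X,B)$ is lc, $K_Y+B_Y+g^*M$ exceeds $g^*(K_X+B+M)$ by an effective exceptional divisor. So the two have the same volume.

Let $K_Y+B_Y+g^*M=P+R$ be the Zariski decomposition. Thus $P$ is nef, $R$ is effective and supported on $P$-trivial curves, and the volume is $P^2$. Then $(Y,B_Y-R,g^*M)$ is a triple of that volume, and Theorem C applies. ∎

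## 5. Proof of Theorem B

We now work over $\mathbb C$. We use the following published facts. In (F1) and (F2), $(Z,B_Z)$ is an lc surface and $z\in Z$; see [KM, §4.1] and [Ko, §§2.2, 3.3].

**(F1)** Either $Z$ is smooth or has a rational singularity at $z$, or else $K_Z$ is Cartier and $B_Z=0$ near $z$. On a resolution of a smooth or rational point, a line bundle of degree zero on all exceptional curves is trivial over a neighbourhood of the point [Li, Theorem 12.1].

**(F2)** If a reduced divisor $D\le B_Z$ is singular at $z$, then $B_Z=D$ near $z$. The germ $(Z,D)$ is then analytically $(\mathbb C^2,\{xy=0\})/\mu_k$, where $\mu_k$ acts diagonally and freely away from the origin. In particular, $D$ has a node at $z$.

**(F3)** [Ko, Propositions 5.8 and 5.12]. Let $(X,B)$ be a semi-log canonical (slc) surface with normalization $(\bar X,D+\bar B)$, where $D$ is the conductor. Let $\tau$ be the gluing involution of the normalization $\tilde D$ of $D$. The different $\operatorname{Diff}=\operatorname{Diff}_{\tilde D}(\bar B)$ is $\tau$-invariant. For even $m$ with $mB$ integral, a section of $m(K_{\bar X}+D+\bar B)$ descends to a section of $m(K_X+B)$ if and only if its residue on $\tilde D$ is $\tau$-invariant.

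**(F4)** [Fu, Theorem 5.1 and Lemma 7.1]. Let $(X,B)$ be a projective slc surface and $G$ an ample Cartier divisor. Suppose that $A=G-(K_X+B)$ is ample, that $A^2>4$ on each component of $X$, and that $A\cdot C\ge2$ for each curve $C$. Then $|G|$ is free and $3G$ is very ample.

We first record how the Cartier index behaves under gluing.

**Lemma 6.** *In the setting of (F3), if $n(K_{\bar X}+D+\bar B)$ is Cartier, then so is $2n(K_X+B)$.*

*Proof.* Work in a small affine neighbourhood of a non-normal point $q\in X$. All preimages of $q$ lie on $D$. Put $\mathcal L=\mathcal O_{\bar X}(2n(K_{\bar X}+D+\bar B))$. The residue map identifies $\mathcal L|_{\tilde D}$ with $\mathcal O(2n(K_{\tilde D}+\operatorname{Diff}))$.

Choose a generator $\sigma$ of $\mathcal O(n(K_{\tilde D}+\operatorname{Diff}))$ near the finitely many points over $q$. At each such point where $\operatorname{Diff}$ has coefficient $1$, we may prescribe
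$$\sigma=(1+O(t))\,(dt/t)^{n}.$$
This condition does not depend on the local coordinate $t$. So $\theta=\sigma\cdot\tau^*\sigma$ is a $\tau$-invariant generator of $\mathcal L|_{\tilde D}$, again with leading coefficient $1$ at those points.

At a node of $D$, (F2) provides the local generator $(dx\wedge dy/xy)^{2n}$ of $\mathcal L$. Its residue on each branch is $k^{-2n}(dt/t)^{2n}$, with $t=x^k$ or $t=y^k$. Hence the two values of $\theta$ at the node agree, and $\theta$ is a generator of $\mathcal L|_D$.

Since $\bar X$ is affine, $\theta$ lifts to a section of $\mathcal L$, which generates $\mathcal L$ at all preimages of $q$. By (F3), this section descends. The resulting map $\mathcal O_X\to\mathcal O_X(2n(K_X+B))$ is an isomorphism in codimension one near $q$. Both sheaves are $S_2$, so it is an isomorphism near $q$. ∎

*Proof of Theorem B.* Let $Z$ be a component of the normalization of $X$. Let $M_Z$ be the pullback of $M$, and let $K_Z+B_Z$ be the pullback of $K_X+B$. The divisor $B_Z$ includes the conductor with coefficient $1$, so its coefficients lie in $\Lambda$.

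**Reduction to triples.** The generalized semi-log canonical condition means the following. There are a resolution $g:Y\to Z$ and a nef divisor $M'$ with $g_*M'=M_Z$, such that
$$K_Y+B'+M'=g^*(K_Z+B_Z+M_Z)$$
defines a sub-lc pair $(Y,B')$.

By the negativity lemma, $g^*M_Z-M'$ is effective and exceptional. Intersecting with strict transforms of curves shows that $M_Z$ is nef. Define $\Delta$ by $K_Y+\Delta=g^*(K_Z+B_Z)$. Then $\Delta\le B'$, so $(Z,B_Z)$ is lc. Thus $(X,B)$ is slc and $M$ is nef.

Moreover $(Y,\Delta,g^*M_Z)$ is a triple. Condition $(*)$ holds because exceptional curves are $P$-trivial. Its index is finite, since $\Delta$ is a $\mathbb Q$-divisor.

**Bounding the index.** The volumes $w_Z$ of these triples add up to $w$, and they lie in a fixed DCC set by Theorem C. By (D), the numbers $w-w_Z$ also lie in a fixed DCC set. So $w_Z$ takes only finitely many values. By Theorem C again, there is $n=n(\Lambda,r,w)$ such that $n\Delta$ is integral for every $Z$. In particular $nB$ is integral.

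The line bundle $\mathcal O_Y(n(K_Y+\Delta))$ has degree zero on all $g$-exceptional curves. In both cases of (F1), it follows that $n(K_Z+B_Z)$ is Cartier. By Lemma 6,
$$J=2nr(K_X+B+M)$$
is an ample Cartier divisor.

**Very ampleness.** The divisor
$$A=4J-(K_X+B)=3J+(2nr-1)(K_X+B+M)+M$$
is the sum of $3J$ and a nef divisor. So it is ample, $A^2\ge9$ on every component, and $A\cdot C\ge3$ for every curve. By (F4), $12J$ is very ample. We take $N=24nr$. ∎
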